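\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Christoffel transforms via an anticommutator]{Christoffel transforms and symplectic skew Howe duality via an anticommutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Nikitin and Selemenchuk proved that the local limits of a discrete orthogonal polynomial ensemble with an even weight $w(x)$ pass, away from the origin, to its Christoffel transforms $x^{2d}w(x)$ on the quadratic lattice. We deduce this from one inequality, valid for every $d$ and every lattice size, whose proof is a few lines of linear algebra. It needs no induction on $d$, no formula for the transformed polynomials, and no Christoffel--Darboux formula.

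As an application we recover the sine, Airy, discrete Hermite and hard-wall sine regimes for the random Young diagrams of skew $(\Sp_{2n},\Sp_{2k})$ Howe duality. The classical Krawtchouk limits needed for this are derived in an appendix from a single generating function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An orthogonal polynomial ensemble on the quadratic lattice, together with its Christoffel transforms, is the family of probability measures
\begin{equation}\label{eq:ensemble}
\mu_n^{W,d}(a_1,\dots,a_n)\ \propto\ \prod_{i<j}(a_i^2-a_j^2)^2\prod_{i=1}^n a_i^{2d}\,W(a_i^2),
\qquad d=0,1,2,\dots,
\end{equation}
on $n$-point subsets of $\{0,\dots,N\}$. A binomial weight with $d=1$ gives the measure on Young diagrams induced by skew $(\Sp_{2n},\Sp_{2k})$ Howe duality~\cite{Howe}. Local limits of ensembles on the linear lattice are well understood~\cite{BKMM,BO07,BO17,Johansson}, so one would like to reduce \eqref{eq:ensemble} to that case.

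Nazarov and Selemenchuk~\cite{NS} treated the bulk of the symplectic ensemble through an integral representation of its polynomials. The general reduction is due to Nazarov, Nikitin and Selemenchuk~\cite[Proposition~3.5]{NNS}: \emph{at a macroscopic distance from the origin, a local limit of the ordinary kernel that survives bounded changes of the rank is also the local limit of every Christoffel transform}. Their proof starts from Christoffel's formula and derives a rank-one identity between consecutive transforms. It then bounds a reflected term by the Christoffel--Darboux formula, estimates the transformed polynomials by one induction on $d$, and compares the kernels by a second induction. Gap probabilities of the same ensembles were studied afterwards in~\cite{Sel}.

In the present paper these steps are replaced by a direct comparison of the $d$-th transform with the ordinary kernel (Lemma~\ref{lem:main}). The difference $T$ of the two kernels has norm at most one, and it multiplies the weighted monomials $x^d\sqrt w,x^{d+1}\sqrt w,\dots$ alternately by $+1$ and $-1$, up to degree $2n+d-1$. So $T$ anticommutes with multiplication by $x$ except near the two ends of this range, and a factor $x^d$ removes the lower end. What is left is controlled by $2d+2$ orthonormal functions of the \emph{original} weight.

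We prove the transfer principle under weaker hypotheses than in~\cite{NNS}, for particles and holes at once. We also prove the other results announced in the abstract of that paper: the rank-one identity, which our argument no longer needs, and the four regimes of the symplectic ensemble. These statements all belong to~\cite{NNS}. Our contribution is Lemma~\ref{lem:main} and the shorter route that it provides.

Several ideas are borrowed. From~\cite{NNS} we take the passage to the symmetric lattice, the parity argument at the origin, and the observation that stability in the rank makes individual orthonormal functions small. Using such smallness to compare the kernels of two weights goes back to Nevai~\cite{Nevai}; see also~\cite{BLS}. Our anticommutator is modelled on the commutator proof of the Christoffel--Darboux formula~\cite{Simon}. The appendix follows the idea of Dean, Le~Doussal, Majumdar and Schehr~\cite{DLMS} of reading bulk and edge kernels off a short-time propagator.

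Section~\ref{sec:dpp} writes the correlation kernels as projections. Section~\ref{sec:main} contains the comparison inequality and the general results, and Section~\ref{sec:app} applies them. Appendix~\ref{app} proves the known limits of the ordinary Krawtchouk kernel, which \cite{NNS} takes from the literature. Thus no asymptotic result on orthogonal polynomials is assumed in our proofs.

\section{Determinantal point processes and symplectic skew Howe duality}\label{sec:dpp}

Skew Howe duality~\cite{Howe} decomposes $\bigwedge(\mathbb C^{2n}\otimes\mathbb C^k)$ into the modules $V_{\Sp_{2n}}(\lambda)\otimes V_{\Sp_{2k}}(\overline\lambda')$. Here $\lambda$ runs over the diagrams in the $n\times k$ rectangle and $\overline\lambda'$ is the transposed complement. Hence
\begin{equation}\label{eq:young}
\mu_{n,k}(\lambda)=2^{-2nk}\dim V_{\Sp_{2n}}(\lambda)\,\dim V_{\Sp_{2k}}(\overline\lambda')
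\end{equation}
is a probability measure. Put $N=n+k$ and $a_i=\lambda_i+n-i+1$. By Weyl's formula the first dimension is proportional to $\prod_i a_i\prod_{i<j}(a_i^2-a_j^2)$. The second is proportional to the same expression in the complementary subset of $\{1,\dots,N\}$. Since
\[
\prod_{1\le b\le N,\ b\ne a}|a^2-b^2|=\frac{(N+a)!\,(N-a)!}{2a^2},
\]
the measure \eqref{eq:young} is \eqref{eq:ensemble} with $d=1$ and $W(a^2)\propto\binom{2N}{N+a}$ for $a\ge1$, as in~\cite[Section~2]{NNS}.

Now let $W$ be any weight with $W(a^2)>0$ for $1\le a\le N$ and $W(0)\ge0$, and let $1\le n\le N$. Let $\pi_\ell^{(d)}$ be the orthonormal polynomials for the masses $a^{2d}W(a^2)$ at the points $a^2$, $0\le a\le N$. Like every orthogonal polynomial ensemble~\cite[Section~2.3]{BO17}, the measure \eqref{eq:ensemble} is determinantal. Its kernel is
\[
\fK_n^{(d)}(x,y)=(xy)^d\sqrt{W(x^2)W(y^2)}\,\sum_{\ell=0}^{n-1}\pi^{(d)}_\ell(x^2)\pi^{(d)}_\ell(y^2),
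\]
and we use this formula for all $x,y$ in $\fX=\{-N,\dots,N\}$.

Set $\eta(0)=1/\sqrt2$ and $\eta(x)=1$ for $x\neq0$, and define an even weight $w$ on $\fX$ by $W(x^2)=2\eta(x)^2w(x)$. In the real space $\ell^2(\fX)$ consider
\[
e_j(x)=x^j\sqrt{w(x)},\qquad
\cP_m=\Span(e_0,\dots,e_{m-1}),\qquad
V_n^{(d)}=\Span(e_d,e_{d+2},\dots,e_{d+2n-2}).
\]
Let $\KK_m$ and $\Pi_n^{(d)}$ be the orthogonal projections onto $\cP_m$ and $V_n^{(d)}$. We identify operators with their matrices. Thus $\KK_m(x,y)=\sum_{j<m}p_j(x)p_j(y)$ is the ordinary Christoffel--Darboux kernel, where $p_0,p_1,\dots$ come from $e_0,e_1,\dots$ by the Gram--Schmidt process, and $p_j=0$ for $j\ge|\operatorname{supp}w|$. The functions $x^d\pi_\ell^{(d)}(x^2)\sqrt{w(x)}$ with $\ell<n$ form an orthonormal basis of $V_n^{(d)}$, so
\begin{equation}\label{eq:proj}
\fK_n^{(d)}(x,y)=2\eta(x)\eta(y)\,\Pi_n^{(d)}(x,y).
\end{equation}
We write $X$ for multiplication by $x$, so that $Xe_j=e_{j+1}$ and $\|X\|=N$. The \emph{dual} of a kernel $K$, which describes the holes, is $\widehat K(x,y)=(-1)^{x-y}(\delta_{xy}-K(x,y))$.

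\section{Main results}\label{sec:main}

We begin with the comparison at a fixed lattice size.

\begin{lemma}\label{lem:main}
Let $d\ge0$ and $E=\KK_{2n+2d+1}-\KK_{2n-1}$. For all nonzero $x,y\in\fX$ with $x+y\ne0$,
\begin{equation}\label{eq:main}
\bigl|\fK_n^{(d)}(x,y)-\KK_{2n+d}(x,y)\bigr|
\le\frac{2N^{2d+1}}{|xy|^d\,|x+y|}\,\sqrt{E(x,x)E(y,y)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=2\Pi_n^{(d)}-\KK_{2n+d}$. Since $V_n^{(d)}\subset\cP_{2n+d}$, this operator equals $1$ on $V_n^{(d)}$, $-1$ on $\cP_{2n+d}\ominus V_n^{(d)}$, and $0$ on $\cP_{2n+d}^\perp$. Hence $\|T\|\le1$. Even and odd functions are orthogonal, so
\[
Te_j=(-1)^{j-d}e_j,\qquad d\le j<2n+d.
\]
It follows that the self-adjoint operator
\[
G=X^d(XT+TX)X^d
\]
annihilates $e_0,\dots,e_{2n-2}$, which span $\cP_{2n-1}$. Its range lies in $\cP_{2n+2d+1}$, because that of $T$ lies in $\cP_{2n+d}$. As $E$ is the orthogonal projection onto $\cP_{2n+2d+1}\ominus\cP_{2n-1}$, we get $G=EGE$. Therefore
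\[
\bigl|(xy)^d(x+y)\,T(x,y)\bigr|=|G(x,y)|=|\langle GE\delta_y,E\delta_x\rangle|
\le 2N^{2d+1}\sqrt{E(x,x)E(y,y)}.
\]
By \eqref{eq:proj} this is \eqref{eq:main}.
\end{proof}

The transfer principle follows at once. Below, $n$ and $w$ may depend on $N$ in any way.

\begin{prop}[{cf.\ \cite[Proposition~3.5 and Remark~3.9]{NNS}}]\label{prop:transfer}
Fix $d\ge0$, a set $\XX$ and a number $v\ne0$. Let $D_N>0$, and let $x_N(A)\in\fX$ satisfy $x_N(A)/N\to v$ for each $A\in\XX$. Assume that
\begin{equation}\label{eq:hyp}
D_N\,\KK_{2n+j}\bigl(x_N(A),x_N(B)\bigr)\longrightarrow\KK_{\lim}(A,B)
\end{equation}
for all $A,B\in\XX$ and $j\in\{-1,d,2d+1\}$. Then, for all $A,B\in\XX$,
\[
D_N\,\fK_n^{(d)}\bigl(x_N(A),x_N(B)\bigr)\longrightarrow\KK_{\lim}(A,B).
\]
The same implication holds with $\widehat\KK_{2n+j}$ and $\widehat\fK_n^{(d)}$ in place of $\KK_{2n+j}$ and $\fK_n^{(d)}$.
\end{prop}

\begin{proof}
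Take $x=x_N(A)$ and $y=x_N(B)$ in \eqref{eq:main}. The fraction tends to $|v|^{-2d-1}$. Subtracting the cases $j=2d+1$ and $j=-1$ of \eqref{eq:hyp} on the diagonal gives $D_NE(x,x)\to0$ and $D_NE(y,y)\to0$. So the left side of \eqref{eq:main} is $o(1/D_N)$, and the case $j=d$ gives the claim. Passing to dual kernels does not change the absolute value of a difference of two kernels, so the same proof applies to them.
\end{proof}

\begin{remark}
In~\cite{NNS} it is assumed that \eqref{eq:hyp} holds for every $j\in\ZZ$, that $n$ and $N-n$ tend to infinity, and that $\XX$ is one of $\ZZ,\ZZ_{\ge0},\ZZ_{\le0},\RR$. Proposition~\ref{prop:transfer} therefore contains their statement for every $d$.
\end{remark}

The two remaining general results of~\cite{NNS} concern $d=0,1$. Both come from the fact that $V_n^{(0)}$ and $V_n^{(1)}$ are the even and odd parts of $\cP_{2n}$. Let $[t]$ be a nearest integer to $t$, chosen so that $[-t]=-[t]$.

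\begin{prop}[{cf.\ \cite[Proposition~3.4]{NNS}}]\label{prop:origin}
Let either $\XX=\ZZ$ and $D_N=1$, or $\XX=\RR$ and $D_N\to\infty$ with $D_N=o(N)$. Put $x_N(A)=[D_NA]$, and assume \eqref{eq:hyp} for $j=0$ and all $A,B\in\XX$. Then
\begin{align*}
D_N\,\fK_n^{(0)}\bigl(x_N(A),x_N(B)\bigr)&\longrightarrow\eta(A)\eta(B)\bigl(\KK_{\lim}(A,B)+\KK_{\lim}(-A,B)\bigr),\\
D_N\,\fK_n^{(1)}\bigl(x_N(A),x_N(B)\bigr)&\longrightarrow\KK_{\lim}(A,B)-\KK_{\lim}(-A,B).
\end{align*}
\end{prop}

\begin{proof}
For $d=0,1$ we have $2\Pi_n^{(d)}(x,y)=\KK_{2n}(x,y)+(-1)^d\KK_{2n}(-x,y)$. For $d=1$ this vanishes when $xy=0$, so the factors $\eta$ in \eqref{eq:proj} may then be dropped. Now pass to the limit, using $x_N(-A)=-x_N(A)$ and $\eta(x_N(A))=\eta(A)$ for large $N$.
\end{proof}

Write the three-term recurrence of the even weight $w$ as $Xp_j=\sqrt{\beta_{j+1}}\,p_{j+1}+\sqrt{\beta_j}\,p_{j-1}$.

\begin{prop}[{cf.\ \cite[Proposition~3.2]{NNS}}]\label{prop:rankone}
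Let $n<N$. On the functions vanishing at the origin, the operator $X\Pi_n^{(1)}X^{-1}-\Pi_{n+1}^{(0)}$ has rank one. For $y\ne0$ its kernel is
\[
\frac{x}{2y}\,\fK_n^{(1)}(x,y)-\frac1{2\eta(x)}\,\fK_{n+1}^{(0)}(x,y)
=-\frac{\sqrt{\beta_{2n+1}}}{y}\,p_{2n}(x)p_{2n+1}(y).
\]
If $w(0)=0$, the factor $\eta(x)$ may be omitted.
\end{prop}

\begin{proof}
The two projections have ranges spanned by $p_1,p_3,\dots,p_{2n-1}$ and by $p_0,p_2,\dots,p_{2n}$. By the recurrence, $X\Pi_n^{(1)}-\Pi_{n+1}^{(0)}X$ sends $p_{2n+1}$ to $-\sqrt{\beta_{2n+1}}\,p_{2n}$ and annihilates every other $p_j$. If $w(0)=0$, it also annihilates $\delta_0$, which completes the basis, and $\fK_{n+1}^{(0)}(0,y)=0$. Divide the kernel of this operator by $y$ and use \eqref{eq:proj}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Krawtchouk polynomials}

Let $w(x)=2^{-2N}\binom{2N}{N+x}$, so that $\fK_n^{(1)}$ is the correlation kernel of \eqref{eq:young}. Let $\psi_A(s)=(\sqrt\pi\,2^AA!)^{-1/2}H_A(s)e^{-s^2/2}$ be the Hermite functions. The discrete sine, Airy and discrete Hermite kernels are
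\begin{align*}
\KK_{\sin,\phi}(A,B)&=\frac1\pi\int_0^\phi\cos\bigl((A-B)s\bigr)\,ds,&&A,B\in\ZZ,\\
\KK_{\Ai}(A,B)&=\int_0^\infty\Ai(A+s)\Ai(B+s)\,ds,&&A,B\in\RR,\\
\KK^r_{\mathrm{DHe}}(A,B)&=\int_r^\infty\psi_A(s)\psi_B(s)\,ds,&&A,B\in\ZZ_{\ge0}.
\end{align*}
For $\gamma\in(0,1)$ put
\[
u_*=2\sqrt{\gamma(1-\gamma)},\qquad
\phi_\gamma(u)=\arccos\frac{1-2\gamma}{\sqrt{1-u^2}}\quad(|u|<u_*),\qquad
C_\gamma=\Bigl(\frac{(1-2\gamma)^2}{2u_*}\Bigr)^{1/3}.
\]
The following limits of the ordinary kernel are known~\cite{BKMM,BNNS,BO07,BO17,Johansson}. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kr}
Let $N\to\infty$, with $A,B$ fixed.
\begin{enumerate}[\upshape(a)]
\item If $m/(2N)\to\gamma$ and $|u|<u_*$, then $\KK_m(\lfloor uN\rfloor+A,\lfloor uN\rfloor+B)\to\KK_{\sin,\phi_\gamma(u)}(A,B)$.
\item Let $m=2\gamma N+O(1)$, $D_N=C_\gamma N^{1/3}$ and $x_N(A)=\lfloor u_*N+D_NA\rfloor$. If $\gamma<\frac12$, then $D_N\KK_m(x_N(A),x_N(B))\to\KK_{\Ai}(A,B)$. If $\gamma>\frac12$, the same holds for $\widehat\KK_m$.
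\item If $(N-m)/\sqrt N\to r\in\RR$, then $\KK_m(N-A,N-B)\to\KK^r_{\mathrm{DHe}}(A,B)$.
\end{enumerate}
\end{lemma}

\begin{prop}[{cf.\ \cite[Propositions~4.1--4.3 and~4.6]{NNS}}]\label{prop:kr}
Fix $d\ge0$ and $\gamma\in(0,1)$.
\begin{enumerate}[\upshape(1)]
\item \emph{Bulk regime.} If $n/N\to\gamma$ and $0<|u|<u_*$, then
\[
\fK_n^{(d)}(\lfloor uN\rfloor+A,\lfloor uN\rfloor+B)\longrightarrow\KK_{\sin,\phi_\gamma(u)}(A,B).
\]
\item \emph{Soft-edge regime.} Let $n=\gamma N+O(1)$, with $D_N$ and $x_N$ as in Lemma~\ref{lem:kr}(b). If $\gamma<\frac12$, then
\[
D_N\,\fK_n^{(d)}\bigl(x_N(A),x_N(B)\bigr)\longrightarrow\KK_{\Ai}(A,B).
\]
If $\gamma>\frac12$, the same holds for $\widehat\fK_n^{(d)}$.
\item \emph{Discrete Hermite regime.} If $(N-2n)/\sqrt N\to r\in\RR$, then
\[
\fK_n^{(d)}(N-A,N-B)\longrightarrow\KK^r_{\mathrm{DHe}}(A,B).
\]
\item \emph{Hard-wall regime.} If $n/N\to\gamma$ and $\phi=\arccos(1-2\gamma)$, then
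\begin{align*}
\fK_n^{(0)}(A,B)&\longrightarrow\eta(A)\eta(B)\bigl(\KK_{\sin,\phi}(A,B)+\KK_{\sin,\phi}(-A,B)\bigr),\\
\fK_n^{(1)}(A,B)&\longrightarrow\KK_{\sin,\phi}(A,B)-\KK_{\sin,\phi}(-A,B).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
In (1)--(3), Lemma~\ref{lem:kr} applies to $m=2n+j$ for each fixed $j$. Use Proposition~\ref{prop:transfer} with $v=u$, $v=u_*$ and $v=1$, respectively. For (4), combine Lemma~\ref{lem:kr}(a) at $u=0$ with Proposition~\ref{prop:origin}.
\end{proof}

For $d=1$ and $N=n+k$ these are the four regimes of the measure \eqref{eq:young}. The condition in~(3) then reads $(k-n)/\sqrt{n+k}\to r$.

\subsection{Hahn polynomials}

The second application in~\cite[Section~4.2]{NNS} inserts published limits of the ordinary symmetric Hahn kernel~\cite{BKMM,BO17} into the two transfer principles. Propositions~\ref{prop:transfer} and~\ref{prop:origin} can be used there without change. We do not rederive the ordinary Hahn limits.

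\section*{Conclusion and future work}

The transfer of local limits to all Christoffel transforms rests on the single identity $G=EGE$. This identity does not use the lattice, which bears on a question raised at the end of~\cite{NNS}. For an even integrable weight on the interval $[-N,N]$, it holds in $L^2([-N,N])$ with the same proof. It says that $G(x,y)=\sum g_{ij}p_i(x)p_j(y)$, where $2n-1\le i,j\le 2n+2d$ and the matrix $(g_{ij})$ has norm at most $2N^{2d+1}$. Both sides are $\sqrt{w(x)w(y)}$ times a polynomial, so they agree pointwise. Hence \eqref{eq:main} and the first part of Proposition~\ref{prop:transfer} also hold for continuous weights, with $\fK_n^{(d)}=2\Pi_n^{(d)}$.

The inequality gives no useful information at a bounded distance from the origin. The limits there for $d\ge2$, which \cite{NNS} leaves open, are not treated here.

\appendix
\section{Local limits of the ordinary Krawtchouk kernel}\label{app}

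We prove Lemma~\ref{lem:kr}. Throughout, $w(x)=2^{-2N}\binom{2N}{N+x}$, and $[z^j]$ extracts a coefficient. All three limits come from the propagator
\[
M_\tau(x,y)=\sum_{j=0}^{2N}e^{\tau(N-j)}p_j(x)p_j(y),\qquad\tau>0.
\]

\medskip\noindent
\emph{Step 1: A formula for the propagator.}
With $\theta=\tanh(\tau/2)$ we have
\begin{equation}\label{eq:prop}
M_\tau(x,y)=\sqrt{\frac{w(y)}{w(x)}}\;[z^{x-y}]F(z),\qquad
F(z)=\frac{(1+\theta/z)^{N+y}(1+\theta z)^{N-y}}{(1-\theta^2)^N}.
\end{equation}
This is the classical transition law of the Ehrenfest urn~\cite{KM}. To check it, attach to $f\in\ell^2(\fX)$ the polynomial $\Phi f(z)=\sum_xf(x)\sqrt{w(x)}\,z^{N+x}$. Since $\Phi e_i=2^{-2N}(z\partial_z-N)^i(1+z)^{2N}$, the polynomial $\Phi p_j$ is divisible by $(z+1)^{2N-j}$. Since $p_j\perp\cP_j$, it vanishes to order $j$ at $z=1$. Thus
\begin{equation}\label{eq:gen}
\Phi p_j(z)=\mathrm{const}\cdot(z-1)^j(z+1)^{2N-j}.
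\end{equation}
The linear map $g(z)\mapsto(1-\theta^2)^{-N}(1+\theta z)^{2N}g\bigl(\frac{z+\theta}{1+\theta z}\bigr)$ multiplies \eqref{eq:gen} by $\bigl(\frac{1+\theta}{1-\theta}\bigr)^{N-j}=e^{\tau(N-j)}$, so it represents $M_\tau$. Applying it to $\Phi\delta_y=\sqrt{w(y)}\,z^{N+y}$ gives \eqref{eq:prop}.

Replacing $z$ by $-z$ in \eqref{eq:gen} also gives $(-1)^xp_j(x)=\pm p_{2N-j}(x)$, and hence $\widehat\KK_m=\KK_{2N+1-m}$. As $u_*$ and $C_\gamma$ are invariant under $\gamma\mapsto1-\gamma$, it suffices to prove (b) for $\gamma<\frac12$.

\medskip\noindent
\emph{Step 2: From the propagator to the kernel.}
Let $D_N,\sigma_N>0$, and write $x=x_N(A)$, $y=x_N(B)$ and $\tau=t/\sigma_N$. Suppose that for all $A,B$ and all $t>0$,
\begin{equation}\label{eq:laplace}
D_N\,e^{\tau(m-N)}M_\tau(x,y)\longrightarrow\int_Ie^{t\varepsilon(s)}h_s(A,B)\,ds.
\end{equation}
Here $\varepsilon$ is strictly monotone on an interval $I$, each $h_s$ is a real positive semidefinite kernel, and the integrals converge absolutely. We claim that
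\begin{equation}\label{eq:inverse}
D_N\,\KK_m(x,y)\longrightarrow\int_{\{\varepsilon>0\}}h_s(A,B)\,ds.
\end{equation}
We use the continuity theorem~\cite{Curtiss}: if the moment generating functions of probability measures on $\RR$ converge, on an interval around $0$, to the finite moment generating function of a probability measure, then the measures converge weakly to it. After normalization the same holds for finite positive measures, the case of a zero limit being trivial.

Put $\varepsilon_j=(m-j)/\sigma_N$ and
\[
\nu_N^\pm=D_N\sum_j\bigl(p_j(x)\pm p_j(y)\bigr)^2e^{\varepsilon_j}\delta_{\varepsilon_j}.
\]
Let $\nu^\pm$ be the image under $\varepsilon$ of the measure $\bigl(h_s(A,A)\pm2h_s(A,B)+h_s(B,B)\bigr)e^{\varepsilon(s)}ds$. By \eqref{eq:laplace} with $0<t<2$, we have $\nu_N^\pm\to\nu^\pm$ weakly. Since $\nu^\pm$ has no atoms, the integrals of the bounded function $q\mapsto e^{-q}\mathbf 1_{q>0}$ converge as well. Subtracting the results for the two signs gives \eqref{eq:inverse}.

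\medskip\noindent
\emph{Step 3: An expansion on a circle.}
Suppose that $y/N\to u\in(-1,1)$, $x-y=O(N^{1/3})$ and $\tau\to0$. Put $R=\sqrt{N^2-y^2}$ and $\varrho=(N+y)/R$. For $s$ between $x$ and $y$,
\[
\frac{w(s)}{w(s+1)}=\frac{N+s+1}{N-s}=\varrho^2\bigl(1+O(N^{-2/3})\bigr).
\]
Hence $\sqrt{w(y)/w(x)}\sim\varrho^{x-y}$, and \eqref{eq:prop} becomes
\begin{equation}\label{eq:circle}
M_\tau(x,y)=\frac{1+o(1)}{2\pi}\int_{-\pi}^{\pi}F(\varrho e^{i\varphi})\,e^{-i(x-y)\varphi}\,d\varphi.
\end{equation}
The Taylor series of the logarithm gives, uniformly in $\varphi$,
\begin{equation}\label{eq:taylor}
\begin{split}
\log F(\varrho e^{i\varphi})={}&2R\theta\cos\varphi+\theta^2\bigl(N(1-\cos2\varphi)-iy\sin2\varphi\bigr)\\
&+\frac{\theta^3}{3R}\bigl((N+y)^2e^{3i\varphi}+(N-y)^2e^{-3i\varphi}\bigr)+O(N\theta^4).
\end{split}
\end{equation}

\medskip\noindent
\emph{Step 4: The bulk.}
In case (a) take $D_N=1$ and $\sigma_N=N$, and put $c=1-2\gamma$. Then \eqref{eq:taylor} tends uniformly to $t\sqrt{1-u^2}\cos\varphi$, and $\tau(m-N)\to-ct$. So \eqref{eq:laplace} holds with
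\[
I=(0,\pi),\qquad\varepsilon(s)=\sqrt{1-u^2}\cos s-c,\qquad h_s(A,B)=\pi^{-1}\cos\bigl((A-B)s\bigr).
\]
Since $\varepsilon(s)>0$ exactly when $s<\phi_\gamma(u)$, this proves (a).

\medskip\noindent
\emph{Step 5: The soft edge.}
In case (b) we have $u=u_*$, $c=1-2\gamma>0$ and $u^2+c^2=1$. Write $D=D_N$ and take $\sigma_N=\sigma=uD/c$. Then
\[
Nc=2D^2\sigma,\qquad Nu=2D\sigma^2,\qquad Nu^2=2c\sigma^3,\qquad R+m-N=-\sigma B+O(1).
\]
Substitute $\varphi=\xi/D$ and $2\theta=\tau-\tau^3/12+O(\tau^5)$ in \eqref{eq:taylor}, and add $\tau(m-N)$ to its first term. For fixed $\xi$, the three terms tend respectively to
\[
-tB-t\xi^2-\frac{c^2}{6u^2}\,t^3,\qquad -it^2\xi,\qquad\frac{1+u^2}{6u^2}\,t^3,
\]
and the remainder is $O(N^{-1/3})$. The two multiples of $t^3$ add up to $t^3/3$. Moreover, for $|\varphi|\le\pi$ and large $N$, \eqref{eq:taylor} gives
\[
\log\frac{|F(\varrho e^{i\varphi})|}{F(\varrho)}=-2R\theta(1-\cos\varphi)+O(N\theta^2\varphi^2)+o(1)\le1-\kappa\xi^2
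\]
with a constant $\kappa>0$, because $R\theta\sim tD^2$ and $N\theta^2=O(D)$. By dominated convergence in \eqref{eq:circle}, the left side of \eqref{eq:laplace} tends to
\[
\frac1{2\pi}\int_\RR e^{t^3/3-tB-t\xi^2-i(t^2+A-B)\xi}\,d\xi
=\frac1{2\sqrt{\pi t}}\exp\Bigl(\frac{t^3}{12}-\frac{(A+B)t}2-\frac{(A-B)^2}{4t}\Bigr).
\]
By \cite[Lemma~2.6]{Okounkov}, the last expression equals $\int_\RR e^{ts}\Ai(A+s)\Ai(B+s)\,ds$ for every $t>0$. Step~2 with $\varepsilon(s)=s$ proves (b).

\medskip\noindent
\emph{Step 6: The corner.}
In case (c) take $D_N=1$, $\sigma_N=\sqrt N$, $x=N-A$ and $y=N-B$. Then $w(y)/w(x)\sim(2N)^{B-A}A!/B!$ and, uniformly on $|\zeta|=1$,
\[
\zeta^BF\bigl(\sqrt{2N}/\zeta\bigr)\longrightarrow e^{t^2/4+t\zeta/\sqrt2}\bigl(\zeta+t/\sqrt2\bigr)^B.
\]
Taking the coefficient of $\zeta^A$ and using \eqref{eq:prop}, we obtain
\[
M_\tau(x,y)\longrightarrow\sqrt{A!\,B!}\;[\zeta^A\omega^B]\,e^{t^2/4+t(\zeta+\omega)/\sqrt2+\zeta\omega}
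=\int_\RR e^{ts}\psi_A(s)\psi_B(s)\,ds.
\]
The equality is a Gaussian integral, since $\sum_A\psi_A(s)\zeta^A/\sqrt{A!}=\pi^{-1/4}e^{-s^2/2+\sqrt2s\zeta-\zeta^2/2}$. As $\tau(m-N)\to-rt$, Step~2 with $\varepsilon(s)=s-r$ proves (c).\qed

\end{document}
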